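\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\da}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ele}{\e|\log\e|}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. (#2)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Uniqueness and sharp error estimates in the singular limit of selection-mutation models with fractional Laplacian}
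\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
\noindent
We study the small mutation limit, introduced by M\'el\'eard and Mirrahimi, of a selection-mutation model with a fractional Laplacian. The growth rate depends on the trait, the dimension is arbitrary, and the initial data may have thin tails or compact support. We prove that the whole family of solutions converges and we identify its limit. This limit is the unique solution of a constrained control problem in which trajectories may jump, at a logarithmic cost. In general it is not a viscosity solution of the Hamilton-Jacobi equation obtained formally.\\
For semiconvex data we also prove that the error is of order $\ele$, and that this order is optimal. No concavity is assumed, so the limit may be singular and the population size may be discontinuous.
\end{abstract}

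\section{Introduction}

This paper concerns the limit $\e\to0$ in the problem
\begin{equation}\label{SMe}
\begin{cases}
\e\p_t n_\e=\cL_\e n_\e+n_\e\,R(x,I_\e(t)),\qquad I_\e(t)=\displaystyle\int_{\R^N}n_\e(x,t)\,dx,\\
n_\e(x,0)=n^0_\e(x),\quad x\in\R^N,
\end{cases}
\end{equation}
where $N\ge1$, $\al\in(0,2)$ and, in the sense of principal values,
$$
\cL_\e\vp(x)=\int_0^\infty\!\!\int_{\nu\in S^{N-1}}\big(\vp(x+(e^{\e k}-1)\nu)-\vp(x)\big)\f{e^k\,dS\,dk}{(e^k-1)^{1+\al}}.
$$
Here $n_\e$ is the density of a population structured by a trait $x$, $I_\e$ is its size and $R$ is its growth rate. The operator $\cL_1$ is a multiple of $-(-\Delta)^{\al/2}$ and describes heavy-tailed mutations (see Jourdain et al.\ \cite{JMW}). The parameter $\e$ makes the mutations small while keeping their tails algebraic.

For thin-tailed mutations, $u_\e=\e\log n_\e$ converges to the solution of a Hamilton-Jacobi equation with constraint (Diekmann et al.\ \cite{DJMP}, Perthame and Barles \cite{PB}, Barles et al.\ \cite{BMP}). In the case of \eqref{SMe}, a formal computation gives
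\begin{equation}\label{HJ}
\p_tu-H(D_xu)=R(x,I(t)),\qquad \max_x u(x,t)=0,
\end{equation}
with
$$
H(p)=\int_0^\infty\!\!\int_{\nu\in S^{N-1}}\big(e^{k\,p\cdot\nu}-1\big)\f{e^k\,dS\,dk}{(e^k-1)^{1+\al}}.
$$
This Hamiltonian is infinite for $|p|>\al$. Related Hamiltonians appear in \cite{BC,BGHP}.

M\'el\'eard and Mirrahimi \cite[Theorems 2.3 and 9.4]{MM} introduced this rescaling and justified \eqref{HJ} under two restrictions. The growth rate does not depend on $x$, and the initial data have thick tails:
\begin{equation}\label{thick}
u^0_\e(x+h)\le u_\e^0(x)+A\log(1+|h|)\quad\text{for some }A<\al .
\end{equation}
They conjectured a similar result for $R(x,I)$, and left open the case of thinner tails. The closest later work is that of Mirrahimi \cite{Mi}. She considers growth rates that are $W^{2,\infty}$ in $x$ and continuous, locally uniformly convergent data $u^0_\e$, without \eqref{thick}. She proves that $(u_\e,I_\e)$ converges \emph{along subsequences} to a pair $(u,I)$. For the function $I$ so obtained, $u$ is the minimal viscosity supersolution of \eqref{HJ} among those satisfying $u(x+h,t)-u(x,t)\le\al\log(1+|h|)$. This leaves three questions. Is the pair $(u,I)$ unique? Does it solve \eqref{HJ}? How fast is the convergence?

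\medskip
We answer these questions. We give a formula for the limit, show that it determines $(u,I)$, and deduce that the whole family converges (Theorem \ref{th:main}). We prove the error estimate $O(\ele)$ (Theorem \ref{th:rate}). Finally we show that this estimate is optimal, and that the limit need not solve \eqref{HJ} even for smooth $R$ and data satisfying \eqref{thick} (Proposition \ref{pr:ex}). Thus the conjecture of \cite{MM} is false if it is read as convergence to a viscosity solution. This was expected in \cite{Mi}, on the basis of an example for a related equation.

For superlinear Hamiltonians, uniqueness in the constrained problem was proved in special cases in \cite{PB,MR}, and in general by Calvez and Lam \cite{CL}. Our stability estimate is a quantitative version of their argument, adapted to trajectories that jump. Error estimates are known when $\cL_\e$ is replaced by $\e^2\Delta$ and the data are smooth and strictly concave, in which case Guinet et al.\ \cite{GMR} obtain a first order expansion. We know of no earlier rate for \eqref{SMe}, nor of one for the model with $\e^2\Delta$ and a general nonconcave growth rate.

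Several other ideas come from earlier work. The Feynman-Kac formula was used for selection-mutation models by Champagnat and Henry \cite{CH}. Concave costs for jumps are familiar in the large deviations of L\'evy processes with Weibull tails \cite{BBRZ}. The rate $\ele$ was found by Chaintron and Daudin \cite{CD1,CD2} and by Cirant and Goffi \cite{CG} for the vanishing viscosity limit of uniformly convex equations without constraint. Our upper bound combines semiconvexity with duality, in the spirit of the $L^1$ estimates of Lin and Tadmor \cite{LT}.

\section{The main results}

\subsection{Assumptions and the limit problem}

We assume that there are constants $0<I_m<I_M$ and $K\ge1$ such that, on $\R^N\times[I_m,I_M]$,
\begin{gather}
R(x,I_m)\ge0\ge R(x,I_M),\qquad -K\le\p_IR\le-K^{-1},\label{R1}\\
|R|\le K,\qquad R\text{ and }\p_IR\text{ are $K$-Lipschitz in }(x,I).\label{R2}
\end{gather}
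The initial data satisfy
\begin{equation}\label{I1}
n_\e^0\ge0,\qquad I_m\le\int n^0_\e\le I_M.
\end{equation}
We also assume that there is a function $u^0:\R^N\to[-\infty,0]$, whose superlevel sets $\{u^0\ge-B\}$ are compact, such that for every $\Lambda>0$
\begin{equation}\label{I2}
\omega_\e(\Lambda):=\sup_{\|f\|_{W^{1,\infty}}\le\Lambda}\Big|\,\e\log\int e^{f/\e}n_\e^0-\max(f+u^0)\Big|\longrightarrow0\quad\text{as }\e\to0 .
\end{equation}
Taking $f=0$ gives $\max u^0=0$. Assumption \eqref{I2} is a large deviation principle for $n^0_\e$. By Laplace's method it holds for the data considered in \cite{MM,Mi}. It also holds if $n_\e^0$ is a fixed function with compact support; then $u^0=0$ on the support and $u^0=-\infty$ elsewhere.

\medskip
Set
$$
L(v)=\sup_{|p|<\al}\big(p\cdot v-H(p)\big),\qquad \ell(r)=\al\log(1+r).
$$
A \emph{path} on $[0,t]$ is given by a starting point $y$, a velocity $v\in L^1(0,t;\R^N)$ and finitely many jumps $(s_i,h_i)\in[0,t]\times\R^N$. Its position and its action are
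$$
\ga(s)=y+\int_0^sv+\sum_{s_i\le s}h_i,\qquad \cA(\ga)=\int_0^tL(v(s))\,ds+\sum_i\ell(|h_i|).
$$
For a bounded potential $V$ and a function $g$ bounded from above, we define
\begin{equation}\label{defU}
U[V,g](x,t)=\sup\Big\{g(y)+\int_0^tV(\ga(s),s)\,ds-\cA(\ga)\ :\ \ga(t)=x\Big\}.
\end{equation}
The quantity in braces is the \emph{value} of the path. For a measurable function $I$ with values in $[I_m,I_M]$, we write $u[I]=U[V,u^0]$ with $V(x,t)=R(x,I(t))$.

\subsection{Convergence of the whole family}

\begin{theorem}\label{th:main}
Assume \eqref{R1}--\eqref{I2}. Let $n_\e$ solve \eqref{SMe} and let $u_\e=\e\log n_\e$.

(i) Up to null sets, there is exactly one function $I:(0,\infty)\to[I_m,I_M]$, of bounded variation on bounded intervals, such that
\begin{equation}\label{constraint}
\max_{x\in\R^N}u[I](x,t)=0\qquad\text{for all }t\ge0 .
\end{equation}
The function $I$ is nondecreasing and $u:=u[I]$ is continuous.

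(ii) As $\e\to0$, $I_\e(t)\to I(t)$ at every continuity point of $I$, and $u_\e\to u$ locally uniformly in $\R^N\times(0,\infty)$.

(iii) For all $t>0$ and $\eta>0$,
$$
\limsup_{\e\to0}\ \e\log\int_{\{u(\cdot,t)\le-\eta\}}n_\e(x,t)\,dx\le-\eta .
$$
If $I$ is continuous at $t$, then $\{u(\cdot,t)=0\}\subset\{R(\cdot,I(t))=0\}$. If moreover $u(\cdot,t)$ vanishes at a single point $\bar x$, then $n_\e(\cdot,t)$ converges weakly to $I(t)\da_{\bar x}$.
\end{theorem}

The two parts of the action can be understood as follows. The mutations with $k$ of order one are small and frequent, and they produce the Hamiltonian $H$. A mutation of macroscopic size $r$ has $k=\e^{-1}\log(1+r)$, so its rate is about $e^{-\ell(r)/\e}$. Travelling the same distance very fast by small steps would cost about $\al r$, which is more than $\ell(r)$. Equation \eqref{HJ} misses this cheaper option.

\begin{remark}\label{rk}
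The Lipschitz continuity of $\p_IR$ is not assumed in \cite{Mi}, while the uniqueness theorem of \cite{CL} requires $C^2$ data. We use it only in Proposition \ref{pr:stab}. Without it, our proof still gives (ii) and (iii) along subsequences, with $u=u[I]$ and with $I$ nondecreasing and satisfying \eqref{constraint}. We do not know whether $I$ is unique in that generality.
\end{remark}

\begin{example}
Let $R=R(I)$ with $R(I_0)=0$, as in \cite{MM}. Then $\max u[I](\cdot,t)=\int_0^tR(I(s))ds$, so \eqref{constraint} forces $I\equiv I_0$, with no further regularity of $R$. All the jumps of a path can be moved to time $0$ and added together. Jensen's inequality then gives
$$
u(x,t)=\sup_y\Big\{\bar u^0(y)-tL\Big(\f{x-y}t\Big)\Big\},\qquad \bar u^0(y)=\max_{y'}\big\{u^0(y')-\al\log(1+|y-y'|)\big\}.
$$
Under \eqref{thick} we have $\bar u^0=u^0$, and this is the Hopf-Lax formula for the equation of \cite{MM}. Thinner tails are instantly replaced by those of $\bar u^0$. For a fixed datum with compact support $F$, we get $\bar u^0=-\al\log(1+{\rm dist}(\cdot,F))$.
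\end{example}

\subsection{The rate of convergence}

We say that $g$ is \emph{$K$-semiconvex} if $g+\f K2|x|^2$ is convex.

\begin{theorem}\label{th:rate}
In addition to \eqref{R1}--\eqref{I2}, assume that $R(\cdot,I)$ is $K$-semiconvex for all $I\in[I_m,I_M]$, and that $\omega_\e(\Lambda)=O(\ele)$ for every $\Lambda$. Let $T>0$.

(i) For $\e$ small,
$$
\sup_{0\le t\le T}\Big|\int_0^t\big(I_\e(s)-I(s)\big)\,ds\Big|\le C\ele .
$$

(ii) Assume also that $u^0$ is finite and locally semiconvex and that, for every $B>0$,
\begin{equation}\label{I3}
\big\|\max(u^0_\e,-B)-\max(u^0,-B)\big\|_{L^\infty(\R^N)}=O(\ele).
\end{equation}
Then, for every $r>0$ and for $\e$ small,
$$
|u_\e(x,t)-u(x,t)|\le C\ele\qquad\text{for }|x|\le r,\ \e\le t\le T.
$$
\end{theorem}

Part (i) applies for instance to the normalized indicator function of a ball. It also applies to $n_\e^0=c_\e e^{u^0/\e}$, where $c_\e$ fixes the mass and $u^0$ is locally Lipschitz with $\max u^0=0$ and $u^0\le B-A\log(1+|x|)$ for some $A,B>0$. Part (ii) applies to the latter data when $u^0$ is locally semiconvex. We do not prove the pointwise rate for more general $u^0$.

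The next result shows that the jumps cannot be removed from \eqref{defU}, that the rate cannot be improved, and that it fails when $R$ is only Lipschitz.

\begin{proposition}\label{pr:ex}
Let $R(x,I)=2-I-q(x)$, $I_m=1$, $I_M=2$, where $q$ is Lipschitz, $q(0)=0$ and $\min(|x|^2,1)\le q(x)\le1$. Assume \eqref{I1}, \eqref{I2} and $u^0(0)=0$. Then $I\equiv2$, and:

(i) $u$ is not a viscosity subsolution of $\p_tu-H(D_xu)=R(x,I)$ in $\R^N\times(0,\infty)$.

\smallskip\noindent
Now let $n_\e^0=e^{u^0/\e}$ with $u^0=-{\rm dist}(\cdot,F)^2$, where $F$ is the ball centered at $0$ with volume $3/2$. Fix $t>0$.

(ii) If $q$ is smooth, then Theorem \ref{th:rate} applies, and both $\sup_{|x|\le1}(u_\e-u)(x,t)$ and $\int_0^t(I-I_\e)$ are at least $(\f N2-o(1))\ele$.

(iii) If $q(x)=\min(|x|,1)$, then $\int_0^t(I-I_\e)\ge c\,\e^{2/3}$ for some $c>0$ and all small $\e$.
\end{proposition}

The proofs rest on three facts. First, since $\ell$ is strictly concave, two jumps that are close in time can be merged without loss, so a bounded number of jumps is enough. Second, the function $U$ in \eqref{defU} is semiconvex when the data are. Hence a small modification of $e^{-U/\e}$ is a supersolution of the \emph{adjoint} linear equation. Together these facts give a sharp estimate for the linear problem, uniformly in the potential. It implies that $I_\e$ satisfies \eqref{constraint} up to a small error. Third, the constraint \eqref{constraint} is Lipschitz stable.

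\medskip
Section \ref{sec:prel} contains notations and preliminary bounds. Nearly optimal paths are studied in Section \ref{sec:paths}, the linear problem in Section \ref{sec:lin}, and the stability of the constraint in Section \ref{sec:stab}. Theorems \ref{th:main} and \ref{th:rate} are proved in Section \ref{sec:proofs}, and Proposition \ref{pr:ex} in Section \ref{sec:ex}. Two technical lemmas are proved in the appendix.

The letters $c$ and $C$ stand for positive constants that may vary between lines. They may depend on the data and on $T$, but never on $\e$, which is always assumed small.

\section{Notations and preliminary results}\label{sec:prel}

We write $z=k\nu$, so that $k=|z|$, and we set
$$
\kappa(k)=\f{e^k}{(e^k-1)^{1+\al}},\qquad \mu(dz)=\kappa(k)\,dk\,dS,\qquad h_\e(z)=(e^{\e k}-1)\nu .
$$
We have $\kappa(k)\ge e^{-\al k}$ for all $k$, and $\kappa(k)\le Ce^{-\al k}$ for $k\ge1$. For $k\le1$, $\kappa(k)$ is comparable to $k^{-1-\al}$. Moreover
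\begin{equation}\label{he}
|h_\e(z)|\le\e ke^{\e k},\qquad |\e^{-1}h_\e(z)-z|\le\e k^2e^{\e k},\qquad\int|h_\e|^2d\mu\le C\e^2 .
\end{equation}
The Hamiltonian is radial: $H(p)=\cH(|p|)$ with $\cH(\rho)=\int(\cosh(\rho z_1)-1)\,d\mu$. On $[0,\al)$ the function $\cH''$ is positive and nondecreasing, so $\cH'\le\al\cH''$. For $|p|<\al$ we have $L(DH(p))=p\cdot DH(p)-H(p)$. Also $L\ge L(0)=0$, and
\begin{equation}\label{Llow}
L(v)\ge\rho|v|-\cH(\rho)\qquad\text{for }0\le\rho<\al .
\end{equation}
We denote by $\cA(\ga;J)$ the action of a path during a time interval $J$, and by $\cV_\ga$ the measure $|v|\,ds+\sum_i\min(1,|h_i|)\da_{s_i}$. By \eqref{Llow},
\begin{equation}\label{var}
\cV_\ga(J)\le C\big(\cA(\ga;J)+|J|\big).
\end{equation}
In particular, on $[0,T]$ a bound on the action gives a bound on $\int|v|+\sum|h_i|$.

\begin{lemma}\label{lem:H}
For $|p|<\al$,
\begin{equation}\label{Hmom}
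\int|z|^2e^{p\cdot z+(\al-|p|)|z|/2}\,d\mu\le C\cH''(|p|).
\end{equation}
For $0<\la\le\al$, we have $\cH''(\al-\la/2)\le C\cH''(\al-\la)$ and $\cH'(\al-\la)\le C\la^{-2}$.
\end{lemma}

Let $X$ be the symmetric L\'evy process with generator $\e^{-1}\cL_\e$. For bounded $V$, the solution of
\begin{equation}\label{lin}
\e\p_tn=\cL_\e n+Vn,\qquad n(\cdot,0)=n^0\ge0,
\end{equation}
with $n^0$ integrable or bounded, is given by the Feynman-Kac formula
\begin{equation}\label{FK}
n(x,t)=\E\Big[n^0(x+X_t)\exp\Big(\f1\e\int_0^tV(x+X_s,t-s)\,ds\Big)\Big].
\end{equation}
When $n^0=e^{g/\e}$ we write $U_\e[V,g]=\e\log n$. Let $V^t(x,s)=V(x,t-s)$. Since $\cL_\e$ is symmetric and paths can be reversed, for bounded $f$ we have
\begin{gather}
\int e^{f/\e}\,n(\cdot,t)=\int e^{U_\e[V^t,f](\cdot,t)/\e}\,n^0,\label{dual1}\\
\sup\big(f+U[V,g](\cdot,t)\big)=\sup\big(g+U[V^t,f](\cdot,t)\big).\label{dual2}
\end{gather}

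\begin{lemma}\label{lem:ker}
Let $n$ solve \eqref{lin} with $|V|\le K$. Then
\begin{align}
n(x,t+\sigma)&\ge c\,\f\sigma\e\int(1+|x-y|)^{-\f\al\e-N}n(y,t)\,dy&&\text{for }t\ge0,\ 0<\sigma\le\e,\label{kerlow}\\
n(x,t)&\le C\e^{-N}\int e^{-2\al|x-y|/\e}\,n(y,t)\,dy&&\text{for }t\ge\e.\label{kerup}
\end{align}
\end{lemma}

Lemmas \ref{lem:H} and \ref{lem:ker} are proved in Appendix \ref{app}.

We extend $R$ outside $[I_m,I_M]$ by its boundary values. The contraction principle gives a unique mild solution $n_\e\in C([0,\infty);L^1)$ of \eqref{SMe}. It is given by \eqref{FK} with $V=V_\e:=R(x,I_\e(t))$, and $\e\f d{dt}\int\vp n_\e=\int(\cL_\e\vp+V_\e\vp)n_\e$ for $\vp\in C^2_b$. The next lemma is the $BV$ estimate of \cite{PB,Mi}, with a mollification that removes the need for second derivatives of $R$.

\begin{lemma}\label{lem:BV}
We have $I_m\le I_\e\le I_M$ and $I_\e'(t)\ge-C-C\e^{-1}e^{-ct/\e}$. In particular the total variation of $I_\e$ on $(0,T)$ is bounded uniformly in $\e$.
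\end{lemma}

\begin{proof}
We have $\e I_\e'=J:=\int R(x,I_\e)n_\e$, so the first claim follows from \eqref{R1}. Let $R_\e$ be the mollification of $R$ in $x$ at scale $\e$, and let $\tilde J=\int R_\e(x,I_\e)n_\e$. Then $|R-R_\e|\le K\e$, hence $|J-\tilde J|\le C\e$ and $RR_\e\ge-C\e^2$. Since $|D_x^2R_\e|\le C/\e$, \eqref{he} gives $|\cL_\e R_\e|\le C\e$. With $a(t)=-\int n_\e\,\p_IR_\e\in[I_m/K,KI_M]$, we obtain
$$
\e\tilde J'=\int(\cL_\e R_\e+RR_\e)\,n_\e-aJ\ge-C\e-a\tilde J .
$$
Therefore $\tilde J\ge-C\e-Ce^{-ct/\e}$, and $J$ satisfies a bound of the same form.
\end{proof}

\begin{lemma}\label{lem:u}
Let $x_0$ be a maximum point of $u^0$. For any measurable $I$ with values in $[I_m,I_M]$, the function $u=u[I]$ is continuous and satisfies
\begin{equation}\label{ubounds}
-\ell(|x-x_0|)-Kt\le u(x,t)\le Kt,\qquad|u(x+h,t)-u(x,t)|\le\ell(|h|).
\end{equation}
Moreover $u(x,t)\to-\infty$ as $|x|\to\infty$, and $|u[I_1]-u[I_2]|(x,t)\le K\int_0^t|I_1-I_2|$.
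\end{lemma}

\begin{proof}
The bounds \eqref{ubounds} follow by resting at $x_0$ and by adding a jump at time $t$. A path whose value is at least $-B$ starts in a compact set and has bounded action, so it ends in a bounded set. This gives the decay at infinity. The last inequality follows from \eqref{R1}.

It remains to prove the continuity in time. Let $t<t'\le T$ and let $x$ stay in a bounded set. Resting at $x$ gives $u(x,t')\ge u(x,t)-K(t'-t)$. Conversely, let $\ga$ be nearly optimal for $u(x,t')$, so that $\int|v|\le C$. Its value is at most $u(\ga(t),t)+K(t'-t)-\cA(\ga;(t,t'])$. By \eqref{ubounds},
$$
u(\ga(t),t)\le u(x,t)+\al\int_t^{t'}|v|+\sum_{s_i>t}\ell(|h_i|).
$$
Using \eqref{Llow} we find $u(x,t')-u(x,t)\le C\la+(K+\cH(\al-\la))(t'-t)$ for every $\la\in(0,\al)$.
\end{proof}

\section{Regularity results for nearly optimal paths}\label{sec:paths}

In this section and the next one we assume that $V$ is uniformly continuous on $\R^N\times[0,T]$ and that
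\begin{equation}\label{reg}
g\text{ and }V(\cdot,t)\text{ are bounded by $K$, $K$-Lipschitz and $K$-semiconvex}.
\end{equation}
The constants depend only on $K$, $T$, $N$ and $\al$. We write $U=U[V,g]$.

For $0<\da\le\al/8$ we introduce the reduced jump cost
$$
\ell_\da(r)=\ell(r)-\int_0^r\Big(\da-\f{\al s}8\Big)_+ds .
$$
It is increasing in $r$ and nonincreasing in $\da$. One checks directly that
\begin{gather}
\ell_\da(r)\le(\al-\da)r,\qquad \f\da2\min(r,\da)\le\ell(r)-\ell_\da(r)\le\f{4\da^2}\al,\label{ld1}\\
\ell_\da''\le0\ \text{ on }[0,\infty),\qquad \ell_\da''\le-\f\al{18}\ \text{ and }\ \ell_\da'\ge\f\al3\ \text{ on }[0,2].\label{ld2}
\end{gather}
Let $\cJ_0(\ga)$ be the value of a path, and let $\cJ_\da(\ga)\ge \cJ_0(\ga)$ be its value when $\ell$ is replaced by $\ell_\da$.

\begin{lemma}\label{lem:merge}
There are $\tau>0$ and $C_0$, independent of $\da$, with the following property. For every path $\ga$ on $[0,t]$, $t\le T$, there is a path $\ga'$ with the same velocity and the same end point, whose jump times are more than $\tau$ apart, and such that $\cJ_\da(\ga')\ge\cJ_\da(\ga)$. Moreover
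\begin{equation}\label{Jd}
\cJ_\da(\ga)\le U(\ga(t),t)+C_0\da^2 .
\end{equation}
\end{lemma}

\begin{proof}
The path $\ga'$ has at most $1+T/\tau$ jumps, so \eqref{Jd} follows from the first claim and \eqref{ld1}. By induction, it is enough to replace two jumps $(s_1,h_1)$, $(s_2,h_2)$ with $|s_1-s_2|\le\tau$ by a single one without decreasing $\cJ_\da$. Write $h_1=ae_1$ and $h_2=be_2$, with unit vectors $e_i$ and $a\ge b>0$. Let $\vartheta=|e_1-e_2|$ and $\Phi(\ga)=g(y)+\int_0^tV(\ga(s),s)ds$. By \eqref{ld2},
\begin{equation}\label{gain}
\ell_\da(a)+\ell_\da(b)-\ell_\da(a+b)=-\int_0^a\!\!\int_0^b\ell_\da''(r+r')\,dr\,dr'\ge\f\al{18}\min(a,1)\min(b,1).
\end{equation}

(i) {\bf The case $a\ge1$ or $\vartheta^2\ge24K\tau/\al$.} We replace the two jumps by $(s_1,h_1+h_2)$. The path is translated by $\pm h_2$ between $s_1$ and $s_2$ and is unchanged elsewhere. Hence $\Phi$ decreases by at most $2K\tau\min(b,1)$. If $a\ge1$, this is compensated by \eqref{gain} provided $\tau\le\al/(36K)$. If $a<1$, we use
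$$
a+b-|h_1+h_2|=\f{ab\,\vartheta^2}{a+b+|h_1+h_2|}\ge\f{b\,\vartheta^2}4 .
$$
By \eqref{ld2} the cost of the jumps decreases by at least $\al b\vartheta^2/12\ge2K\tau b$.

(ii) {\bf The case $a<1$ and $\vartheta^2<24K\tau/\al$.} For $i=1,2$, let $\ga^i$ be the path with the same end point in which the two jumps are replaced by $(s_i,(a+b)e_i)$. Then
$$
\ga=\f a{a+b}\,\ga^1+\f b{a+b}\,\ga^2,
$$
and the same relation holds for the starting points. The distance between $\ga^1$ and $\ga^2$ is $(a+b)\vartheta$ before the two jump times, $a+b$ between them, and $0$ afterwards. By semiconvexity,
$$
\Phi(\ga)\le\max_i\Phi(\ga^i)+\f K2\,ab\,\big(\tau+(1+T)\vartheta^2\big)\le\max_i\Phi(\ga^i)+C\tau ab .
$$
For $\tau$ small, \eqref{gain} shows that $\max_i\cJ_\da(\ga^i)\ge\cJ_\da(\ga)$.
\end{proof}

We say that a path is \emph{$\da$-admissible} if $v(s)=DH(p(s))$ with $|p(s)|\le\al-\da/2$. We then set
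$$
Q(\ga)=\int_0^t\cH''(|p(s)|)\,ds .
$$
The quantity $\e Q(\ga)$ measures the variance of the mutations along the path. It has to be controlled because $\cH''$ may blow up at $\al$.

\begin{lemma}\label{lem:Q}
Let $0<\da\le\al/32$, $x\in\R^N$ and $t\le T$.

(i) Let $\ga$ be $\da$-admissible with $\ga(t)=x$, and let $\Delta=U(x,t)+C_0\da^2-\cJ_\da(\ga)\ge0$. Then
$$
Q(\ga)\le C\big(|\log\da|+\da^{-2}\Delta\big).
$$

(ii) There is a $\da$-admissible path with $\ga(t)=x$, whose jump times are more than $\tau$ apart, such that $\cJ_0(\ga)\ge U(x,t)-C\da^2$ and $Q(\ga)\le C|\log\da|$.
\end{lemma}

\begin{proof}
We first show how to convert high speeds into jumps. Let $\ga$ be any path and let $\da\le\la\le\la'\le\al/8$. Let $v_\la$ have the direction of $v$ and the modulus $\min(|v|,\cH'(\al-\la))$, and let $d_\la=\int_0^t|v-v_\la|$. Where $v\ne v_\la$, the choice $p=(\al-\la)v/|v|$ in the definition of $L$ gives
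$$
L(v)\ge L(v_\la)+(\al-\la)|v-v_\la| .
$$
Divide $[0,t]$ into $m$ equal intervals $J$. Let $\ga^m$ have the starting point and the jumps of $\ga$, the velocity $v_\la$, and an additional jump $\int_J(v-v_\la)$ at the end of each $J$. Then $\ga^m(t)=\ga(t)$ and $\ga^m\to\ga$ uniformly. By \eqref{ld1}, the new jumps have total $\ell_{\la'}$-cost at most $(\al-\la')d_\la$. Since $\ell_{\la'}\le\ell_\da$, we get
\begin{equation}\label{conv}
\liminf_{m\to\infty}\cJ_{\la'}(\ga^m)\ge\cJ_\da(\ga)+(\la'-\la)\,d_\la .
\end{equation}

(i) We take $\la'=2\la$ and apply \eqref{Jd}, with parameter $2\la$, to $\ga^m$. This gives
$$
\la d_\la\le4C_0\la^2+\Delta\qquad\text{for }\da\le\la\le\al/16 .
$$
Consider the values $\la_j=2^j\da\le\al/16$ with $j\ge1$. At a time when $\la_j/4\le\al-|p|<\la_j/2$, Lemma \ref{lem:H} yields
$$
|v-v_{\la_j}|=\cH'(|p|)-\cH'(\al-\la_j)\ge\f{\la_j}2\cH''(\al-\la_j)\ge c\la_j\cH''(|p|).
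$$
At all the remaining times $\al-|p|\ge\al/64$, so that $\cH''(|p|)\le C$. Hence
$$
Q(\ga)\le C+C\sum_j\f{d_{\la_j}}{\la_j}\le C+C\sum_j\Big(1+\f\Delta{\la_j^2}\Big)\le C\big(|\log\da|+\da^{-2}\Delta\big).
$$

(ii) We start from a path of value at least $U(x,t)-\da^2$. Using \eqref{conv} with $\la=\la'=\da$, and then Lemma \ref{lem:merge}, we obtain a $\da$-admissible path with separated jumps and $\cJ_\da\ge U(x,t)-2\da^2$. The bound on $\cJ_0$ follows from \eqref{ld1}, and the bound on $Q$ from (i).
\end{proof}

\section{An error estimate for the linear problem}\label{sec:lin}

\begin{theorem}\label{th:lin}
Under \eqref{reg}, there are $\e_0$ and $C$, depending only on $K$, $T$, $N$ and $\al$, such that for $\e\le\e_0$
$$
\big|U_\e[V,g]-U[V,g]\big|\le C\ele\qquad\text{in }\R^N\times[\e,T].
$$
If semiconvexity is dropped from \eqref{reg}, the left-hand side still tends to $0$, uniformly in $\R^N\times[\e,T]$ and uniformly with respect to $V$ and $g$.
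\end{theorem}

\begin{proof}
When $(V,g)$ is replaced by $(V',g')$, both $U_\e$ and $U$ change by at most $\|g-g'\|_\infty+T\|V-V'\|_\infty$. The second claim therefore follows from the first by mollification in $x$. For the same reason, in proving the first claim we may assume that $V$ and $g$ are smooth with bounded derivatives.

Let $\phi=U_\e[V,g]$, $n=e^{\phi/\e}$ and $K_T=K(1+T)$. By \eqref{FK} and H\"older's inequality, $\phi(\cdot,t)$ is $K_T$-Lipschitz and $K_T$-semiconvex. We set
$$
\da=M\sqrt{\ele},
$$
where $M$ will be fixed in Step 3.

\step{1}{The lower bound}
Let $|p|\le\al-\da/2$ and $v=DH(p)$. At a given point $(x,t)$ we have
$$
\p_t\phi-V=\int(e^{a}-1)\,d\mu,\qquad a(z)=\f{\phi(x+h_\e(z),t)-\phi(x,t)}\e .
$$
By semiconvexity and \eqref{he}, $a\ge D\phi\cdot z-C\e k^2e^{2\e k}$. With $b=-p\cdot z$, the inequality $e^a\ge e^b(1+a-b)$ gives
$$
e^a-1\ge(e^b-1-be^b)+e^b\,D\phi\cdot z-C\e k^2e^{b+2\e k}.
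$$
The first two terms have integrals $-L(v)$ and $-v\cdot D\phi$. The last one is controlled by \eqref{Hmom}, because $2\e\le(\al-|p|)/2$. Thus
\begin{equation}\label{sub}
\p_t\phi+v\cdot D\phi\ge V-L(v)-C\e\cH''(|p|).
\end{equation}

Fix $(x,t)$ with $t\ge\e$, and let $\ga$ be given by Lemma \ref{lem:Q}(ii). Since $U\ge-K_T$, its action is bounded, and so are its jumps. We enclose each jump time $s_i$ in an interval $[r_i,r_i+\e^2]\subset[0,t]$. These intervals are disjoint and there are at most $1+T/\tau$ of them. Let $x_i^-$ be the position at time $r_i$, before the jump, and let $x_i^+=\ga(r_i+\e^2)$. By Lemma \ref{lem:H}, $|v|\le C\da^{-2}\le C/\e$, so $|x_i^+-x_i^--h_i|\le C\e$. We apply \eqref{kerlow} with $\sigma=\e^2$, keeping only the points with $|y-x_i^-|\le\e$. As $\phi$ is Lipschitz, we obtain
$$
\phi(x_i^+,r_i+\e^2)\ge\phi(x_i^-,r_i)-\ell(|h_i|)-C\ele .
$$
Outside these intervals we integrate \eqref{sub} along $\ga$. Adding up, we find
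$$
\phi(x,t)\ge\cJ_0(\ga)-C\e Q(\ga)-C\ele\ge U(x,t)-C\ele .
$$

\step{2}{A modified value function}
For a constant $M_1$ to be fixed in Step 3, define
$$
w(x,t)=\sup\big\{\cJ_\da(\ga)+M_1\e\,Q(\ga)\ :\ \ga\text{ is $\da$-admissible},\ \ga(t)=x\big\}.
$$
Since $\e/\da^2\to0$, Lemma \ref{lem:Q}(i) gives $M_1\e Q(\ga)\le C\ele+\Delta$ for $\e$ small. Hence
\begin{equation}\label{wU}
w\le U+C\ele .
\end{equation}
Translating the paths shows that $w(\cdot,t)$ is $K_T$-semiconvex, with oscillation at most $B:=2K_T$. Adding a final jump shows that
\begin{equation}\label{wjump}
|w(x+h,t)-w(x,t)|\le\ell_\da(|h|)\le(\al-\da)|h| .
\end{equation}
We also have $w(\cdot,0)\ge g$. Finally, prolonging the paths shows that, for $|p|\le\al-\da/2$, $v=DH(p)$ and $\sigma>0$,
\begin{equation}\label{wdpp}
w(x+\sigma v,t+\sigma)\ge w(x,t)+\int_0^\sigma V(x+sv,t+s)\,ds-\sigma L(v)+\sigma M_1\e\cH''(|p|).
\end{equation}

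Let $w^\eta$ be the convolution of $w$ with a smooth probability density supported in $\{|x|<\eta,\ 0<t<\eta\}$. It is defined for $\eta\le t\le T$, and it has the same semiconvexity, the same oscillation bound and the property \eqref{wjump}. Below, $o(1)$ denotes quantities that tend to $0$ uniformly as $\eta\to0$, with $\e$ fixed. From \eqref{wdpp} with $p=0$ we get $w^\eta(\cdot,\eta)\ge g-o(1)$ and $w^\eta\le w+o(1)$. Mollifying \eqref{wdpp} and letting $\sigma\to0$, we get
\begin{equation}\label{weta}
\p_tw^\eta+v\cdot Dw^\eta\ge V-L(v)+M_1\e\cH''(|p|)-o(1).
\end{equation}

\step{3}{A supersolution of the adjoint equation}
Fix $x_0\in\R^N$ and set
$$
\hat w=w^\eta+N\e\log(1+|x-x_0|^2),\qquad\psi=e^{-\hat w/\e}.
$$
At a given point we choose $p=-D\hat w$. By \eqref{wjump}, $|p|\le\al-\da+N\e\le\al-\da/2$. Since $|v|=\cH'(|p|)\le\al\cH''(|p|)$, \eqref{weta} becomes
\begin{equation}\label{what}
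\p_t\hat w\ge V+H(p)+(M_1-N\al)\,\e\cH''(|p|)-o(1).
\end{equation}
Next we estimate
$$
\f{\cL_\e\psi}\psi=\int(e^a-1)\,d\mu,\qquad a(z)=\f{\hat w(x,t)-\hat w(x+h_\e(z),t)}\e .
$$
By semiconvexity and \eqref{he}, $a\le p\cdot z+C_1\e k^2$ whenever $\e k\le1$, where $C_1\ge1$ does not depend on $M$ or $M_1$. Let $\theta=1/(4C_1)$. If $\e k\le\theta\da$, then $C_1\e k^2\le\da k/4\le(\al-|p|)k/2$, and therefore
$$
e^a\le e^{p\cdot z}\big(1+C_1\e k^2e^{(\al-|p|)k/2}\big).
$$
By \eqref{Hmom}, the region $\e k\le\theta\da$ contributes at most $H(p)+C\e\cH''(|p|)$.

If $\e k>\theta\da$, then $|h_\e|\ge\theta\da$. We use \eqref{wjump}, \eqref{ld1}, the identity $\ell(|h_\e|)=\al\e k$, the oscillation bound, and the inequality $1+|y|^2\le(1+|y+h|^2)(1+|h|)^2$. They give
$$
a\le\min\Big(\al k-\f{\theta\da^2}{2\e},\ \f B\e\Big)+2N\e k .
$$
We now fix $M=2/\sqrt\theta$, so that $e^{-\theta\da^2/(2\e)}=\e^2$. Let $k_1=4B/(\al\e)$. In this region $k\ge1$, so $\kappa(k)\le Ce^{-\al k}$, and the contribution is at most
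$$
Ck_1\e^2e^{2N\e k_1}+Ce^{B/\e}\int_{k_1}^\infty e^{-\al k/2}\,dk\le C\e .
$$
As $\cH''\ge\cH''(0)>0$, we conclude that $\cL_\e\psi/\psi\le H(p)+C_2\e\cH''(|p|)$, with $C_2$ independent of $M_1$. We fix $M_1=C_2+N\al$. Then \eqref{what} gives
\begin{equation}\label{adj}
\e\p_t\psi+\cL_\e\psi+V\psi\le o(1)\,\psi .
\end{equation}

\step{4}{The upper bound}
For fixed $\e$ and $\eta$, the function $\psi$ and its derivatives are $O((1+|x|^2)^{-N})$, while $n$ and its derivatives are bounded. Thus $\int\psi\,\cL_\e n=\int n\,\cL_\e\psi$, and \eqref{adj} implies $\e\f d{dt}\int n\psi\le o(1)\int n\psi$. We integrate from $\eta$ to $t$ and let $\eta\to0$, to obtain
$$
\int\f{e^{(\phi(x,t)-w(x,t))/\e}}{(1+|x-x_0|^2)^N}\,dx\le\int\f{dx}{(1+|x|^2)^N}.
$$
The function $\phi-w$ is $(K_T+\al)$-Lipschitz in $x$. Restricting the integral to $|x-x_0|\le\e$ gives $\phi(x_0,t)\le w(x_0,t)+C\ele$. We conclude with \eqref{wU}.
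\end{proof}

\section{Stability of the constraint}\label{sec:stab}

\begin{proposition}\label{pr:stab}
Assume \eqref{R1} and \eqref{R2}. Let $I_1,I_2:(0,T)\to[I_m,I_M]$ have total variation at most $\Lambda$. Let $\eta>0$ and suppose that
$$
\big|\max_x u[I_j](x,t)\big|\le\eta\qquad\text{for }0\le t\le T,\ j=1,2 .
$$
Then, for $t\le T$ and with $C$ depending on $\Lambda$ but not on $\eta$,
$$
\Big|\int_0^t(I_1-I_2)\Big|\le C\eta,\qquad\big|u[I_1]-u[I_2]\big|(x,t)\le C\eta\,\big(1+\log(1+|x|)\big).
$$
\end{proposition}

\begin{proof}
We take $I_1,I_2$ right-continuous, and we set $m(t)=\int_0^t(I_2-I_1)$ and $m^*(t)=\max_{[0,t]}|m|$. For a path $\ga$ on $[0,t]$, let $\cJ^j(\ga)$ be its value in the definition of $u[I_j]$, and let
$$
\beta(s)=-\int_0^1\p_IR\big(\ga(s),\theta I_1(s)+(1-\theta)I_2(s)\big)\,d\theta\in[K^{-1},K].
$$
As in \cite{CL}, we integrate by parts:
\begin{equation}\label{ipp}
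\cJ^1(\ga)-\cJ^2(\ga)=\int_0^t\beta\,dm=\beta(t^-)\,m(t)-\int_{(0,t)}m\,d\beta .
\end{equation}
Since $\p_IR$ is bounded and Lipschitz, $|d\beta|\le C(\cV_\ga+|dI_1|+|dI_2|)$.

Choose $\ga$, with free end point, such that $\cJ^1(\ga)\ge-2\eta$. Since $\cJ^2(\ga)\le\eta$, \eqref{ipp} gives
\begin{equation}\label{mneg}
-m(t)\le C\eta+C\int_{(0,t)}m^*\,\big(d\cV_\ga+|dI_1|+|dI_2|\big).
\end{equation}
The restriction of $\ga$ to $[0,s]$ has value at most $\eta$. Hence $\cA(\ga;(s,t])\le K(t-s)+3\eta$, and \eqref{var} gives $\cV_\ga((s,t))\le C(t-s+\eta)$. By Fubini's theorem and the bound $m^*\le I_MT$,
$$
\int_{(0,t)}m^*\,d\cV_\ga=\int_0^t\cV_\ga((s,t))\,dm^*(s)\le C\int_0^tm^*(s)\,ds+C\eta .
$$
We insert this in \eqref{mneg}, and then exchange the roles of $I_1$ and $I_2$. The resulting bound on $|m(t)|$ is nondecreasing in $t$, so
$$
m^*(t)\le C\eta+\int_{(0,t)}m^*\,d\varrho,\qquad d\varrho=C\big(ds+|dI_1|+|dI_2|\big).
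$$
By Gronwall's lemma for measures \cite[Appendix, Theorem 5.1]{EK}, such an inequality implies $m^*(t)\le C\eta\,e^{\varrho((0,t))}$, even if $\varrho$ has atoms. This proves the first estimate.

Together with \eqref{ipp} and \eqref{var}, it gives $|\cJ^1(\ga)-\cJ^2(\ga)|\le C\eta(1+\cA(\ga))$ for every path with $u^0(y)>-\infty$. By \eqref{ubounds}, the nearly optimal paths for $u[I_j](x,t)$ satisfy $\cA(\ga)\le C(1+\log(1+|x|))$. The second estimate follows.
\end{proof}

\section{The proofs of Theorems \ref{th:main} and \ref{th:rate}}\label{sec:proofs}

\subsection{The proof of Theorem \ref{th:main}}

\step{1}{Exponential moments}
For bounded Lipschitz $f$, let $F_\e(f,t)=\e\log\int e^{f/\e}n_\e(\cdot,t)$. The function $W=U[V_\e^t,f](\cdot,t)$ is $\al$-Lipschitz and bounded by $\|f\|_\infty+KT$. Applying successively \eqref{dual1} with Theorem \ref{th:lin}, then \eqref{I2}, and then \eqref{dual2}, we find
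\begin{equation}\label{Fe}
\begin{aligned}
F_\e(f,t)&=\e\log\int e^{W/\e}n_\e^0+o(1)=\max(W+u^0)+o(1)\\
&=\max\big(f+u[I_\e](\cdot,t)\big)+o(1).
\end{aligned}
\end{equation}
The errors are uniform for $t\in[\e,T]$ and for $f$ in bounded subsets of $W^{1,\infty}$. Now $F_\e(0,t)=\e\log I_\e(t)=O(\e)$, and for $t\le\e$ we can use \eqref{ubounds}. Hence
\begin{equation}\label{etae}
\eta_\e:=\sup_{0\le t\le T}\big|\max_xu[I_\e](x,t)\big|\longrightarrow0 .
\end{equation}

\step{2}{Convergence of $I_\e$}
By Lemma \ref{lem:BV}, every sequence $\e\to0$ has a subsequence along which $I_\e$ converges in $L^1_{\rm loc}([0,\infty))$ to a function $I$, of bounded variation on bounded intervals. By Lemma \ref{lem:u} and \eqref{etae}, $I$ satisfies \eqref{constraint}. Proposition \ref{pr:stab}, with $\eta$ arbitrarily small, shows that there is only one such function. Hence the whole family converges to $I$, and $u[I_\e]\to u=u[I]$ uniformly in $\R^N\times[0,T]$. In particular we may replace $u[I_\e]$ by $u$ in \eqref{Fe}.

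For suitable constants, the functions $I_\e(t)+Ct-Ce^{-ct/\e}$ are nondecreasing. Therefore $I_\e(t)\to I(t)$ at every continuity point $t>0$ of $I$.

\step{3}{Convergence of $u_\e$}
Let $(x,t)$ range over a compact subset of $\R^N\times(0,\infty)$. Choose $B$ such that $u>1-B$ on a neighborhood of this set, and let $f_x(y)=-\min(2\al|x-y|,B)$. Since $u\le0$ is $\al$-Lipschitz in space, $\max(f_x+u(\cdot,s))=u(x,s)$ for $s$ close to $t$. By \eqref{Fe} and the continuity of $u$, both $F_\e(f_x,t)$ and $F_\e(f_x,t-\e)$ converge uniformly to $u(x,t)$. We now use Lemma \ref{lem:ker} and the inequality $(1+r)^{-\al/\e-N}\ge e^{-2\al r/\e}$:
$$
c\big(e^{F_\e(f_x,t-\e)/\e}-I_Me^{-B/\e}\big)\le n_\e(x,t)\le C\e^{-N}e^{F_\e(f_x,t)/\e}.
$$
This completes the proof of (ii).

\step{4}{Concentration, and monotonicity of $I$}
For $f=\min(-u(\cdot,t),\eta)$, \eqref{Fe} gives $F_\e(f,t)\to0$. The first claim of (iii) follows.

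Take $I$ left-continuous. Let $t>0$ and $u(\bar x,t)=0$. Resting at $\bar x$ and using $u\le0$, we find
\begin{equation}\label{rest}
\int_t^{t'}R(\bar x,I(s))\,ds\le0\qquad\text{for all }t'>t .
\end{equation}
Thus $R(\bar x,I(t^+))\le0$. Next let $\sigma$ be small, and let $\ga$ be a path ending at $\bar x$ at time $t$, with value at least $-\sigma^2$. Its restriction to $[0,t-\sigma]$ has nonpositive value, so
$$
\int_{t-\sigma}^tR(\ga(s),I(s))\,ds\ge\cA(\ga;(t-\sigma,t])-\sigma^2 .
$$
It follows that this action is at most $C\sigma$, and by \eqref{var} that $|\ga-\bar x|\le C\sigma$ on $(t-\sigma,t]$. Dividing by $\sigma$ and letting $\sigma\to0$, we get $R(\bar x,I(t))\ge0$. This proves the inclusion in (iii). The last claim of (iii) follows from the first one and from Step 2.

Finally suppose that $I(t_2)<I(t_1)$ with $0<t_1<t_2$. Let $t=\sup\{s\in[t_1,t_2]:I(s)\ge I(t_1)\}$. By left-continuity $I(t)\ge I(t_1)$, so $t<t_2$ and $I<I(t)$ on $(t,t_2]$. If $u(\bar x,t)=0$, then $R(\bar x,I(s))>R(\bar x,I(t))\ge0$ on $(t,t_2]$, which contradicts \eqref{rest}. Hence $I$ is nondecreasing, as in the pessimization principle of \cite{CL}. \qed

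\subsection{The proof of Theorem \ref{th:rate}}

(i) The potential $V_\e^t$ and the function $f=0$ now satisfy \eqref{reg}. For $f=0$, the errors in \eqref{Fe} are therefore $O(\ele)$, and so $\eta_\e\le C\ele$. By Lemma \ref{lem:BV}, we can apply Proposition \ref{pr:stab} to $I_\e$ and $I$. This proves (i), and also gives
\begin{equation}\label{uIe}
|u[I_\e]-u|\le C\ele\qquad\text{for }|x|\le r,\ t\le T .
\end{equation}

(ii) By \eqref{ubounds}, $u[I_\e]\ge-C_r$ for $|x|\le r$ and $t\le T$. Let $B=C_r+KT+1$ and $g=\max(u^0,-B)$. This function is locally semiconvex and constant outside a compact set, so it satisfies \eqref{reg} with a larger $K$. Paths starting where $g=-B$ have value at most $-C_r-1$. Hence $U[V_\e,g]=u[I_\e]$ for $|x|\le r$ and $t\le T$. By \eqref{I3},
$$
\e^Ce^{g/\e}-e^{-B/\e}\le n_\e^0\le\e^{-C}e^{g/\e}.
$$
Inserting these bounds in \eqref{FK}, we obtain
$$
\e^Ce^{U_\e[V_\e,g]/\e}-e^{-(C_r+1)/\e}\le n_\e\le\e^{-C}e^{U_\e[V_\e,g]/\e}.
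$$
Theorem \ref{th:lin} now gives $|u_\e-u[I_\e]|\le C\ele$ for $|x|\le r$ and $\e\le t\le T$. We conclude with \eqref{uIe}. \qed

\section{The proof of Proposition \ref{pr:ex}}\label{sec:ex}

For $I\equiv2$ the potential is $-q\le0$. Resting at $0$ and jumping at the last instant, we see that
$$
-\ell(|x|)\le u[2](x,t)\le0 .
$$
Thus \eqref{constraint} holds, and $I\equiv2$ by uniqueness.

\medskip
(i) Choose $b\in(0,\al)$ with $\cH(b)\le1/4$. For $x_0\in\R^N$, let $T=2\ell(|x_0|)+2b+5$ and
$$
\vp(x,t)=-\f t2+b\sqrt{1+|x-x_0|^2}+\f1{T-t},\qquad0\le t<T .
$$
The function $u-\vp$ is at least $1$ at $(x_0,T-1)$. It is negative at $t=0$, and it tends to $-\infty$ as $|x|\to\infty$ or $t\to T$. For $|x|\le1$ it is at most $T/2-b(|x_0|-1)$, which is negative if $|x_0|$ is large. Hence $u-\vp$ attains its maximum at a point where $t>0$ and $|x|>1$. At that point
$$
\p_t\vp-H(D_x\vp)\ge-\f34>-1=R(x,2),
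$$
so $u$ is not a subsolution.

\medskip
Before proving (ii) and (iii), we show that for fixed $t>0$
\begin{equation}\label{quad}
u(x,t)\le-c\,r^2,\qquad r=\min(|x|,1).
\end{equation}
If a path ending at $x$ stays in $\{|y|\ge r/2\}$, then $\int_0^tq(\ga)\ge tr^2/4$. Otherwise $\cV_\ga([0,t])\ge r/2$. In that case \eqref{Llow} gives $\cA(\ga)\ge\rho r/2-C\rho^2t$ for small $\rho$, and we take for $\rho$ a small multiple of $r$. This proves \eqref{quad}.

By Theorem \ref{th:main}(iii), the mass of $n_\e(\cdot,t)$ outside the unit ball is then at most $e^{-c/\e}$. We also introduce
$$
m_\e=n_\e\exp\Big(-\f1\e\int_0^t(2-I_\e)\Big),\qquad\text{which solves}\qquad\e\p_tm_\e=\cL_\e m_\e-qm_\e .
$$
We have $m_\e\le\min(1,n_\e)$ and
\begin{equation}\label{mass}
\int_0^t(2-I_\e)=-\e\log\int m_\e(\cdot,t)+O(\e).
\end{equation}

(ii) We have $\int_{|x|\le1}e^{u_\e/\e}\ge1/2$, whereas $\int_{|x|\le1}e^{u/\e}\le C\e^{N/2}$ by \eqref{quad}. This gives the bound on $u_\e-u$. Next, Theorem \ref{th:rate}(ii) and \eqref{quad} give $m_\e\le\min(1,\e^{-C}e^{-c|x|^2/\e})$ in the unit ball. Hence $\int m_\e(\cdot,t)\le C(\ele)^{N/2}$, and we conclude with \eqref{mass}.

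\medskip
(iii) Let $r=\e^{2/3}$ and $f\in L^2$. Write $f=f_1+f_2$, where $f_1$ carries the frequencies $|\xi|<\theta/r$. Then
$$
\|f_1\|_{L^2(|x|<r)}\le Cr^{N/2}\|f_1\|_\infty\le C\theta^{N/2}\|f\|_2\le\tfrac12\|f\|_2
$$
for a small fixed $\theta$. Hence $\f12\|f\|_2\le\|f\|_{L^2(|x|\ge r)}+\|f_2\|_2$. By \eqref{symbol} below, the symbol of $-\cL_\e$ is at least $c\min(1,\e^2|\xi|^2)$. Therefore
$$
\langle(q-\cL_\e)f,f\rangle\ge r\|f\|^2_{L^2(|x|\ge r)}+c\,\f{\e^2}{r^2}\|f_2\|_2^2\ge c\,\e^{2/3}\|f\|_2^2 .
$$
It follows that $\|m_\e(\cdot,t)\|_2\le Ce^{-ct\e^{-1/3}}$. The mass outside the unit ball is smaller still, so $\int m_\e(\cdot,t)$ satisfies a bound of the same form. We conclude with \eqref{mass}. \qed

\appendix

\section{The proofs of Lemma \ref{lem:H} and Lemma \ref{lem:ker}}\label{app}

\subsection{The proof of Lemma \ref{lem:H}}

For $|b|<\al$, the bounds on $\kappa$ give
$$
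2(\al-b)^{-3}\le\int_0^\infty k^2e^{bk}\kappa(k)\,dk\le C(\al-b)^{-3}.
$$
Let $G(\rho)=\int_{S^{N-1}}(\al-\rho\nu_1)^{-3}dS$. Since $\cH''(\rho)=\int z_1^2e^{\rho z_1}d\mu$, the part of $G(\rho)$ where $\nu_1>1/2$ is at most $2\cH''(\rho)$. The other part is bounded, hence at most $C\cH''(0)$. Thus $G\le C\cH''$.

For $b=p\cdot\nu+(\al-|p|)/2$ we have $\al-b\ge(\al-p\cdot\nu)/2$. So the integral in \eqref{Hmom} is at most $CG(|p|)$, which proves \eqref{Hmom}. The second claim follows from \eqref{Hmom} and the inequality
$$
z_1^2e^{(\al-\la/2)z_1}\le|z|^2e^{(\al-\la)z_1+\la|z|/2}.
$$
The third follows by integrating the bound $\cH''(\rho)\le C(\al-\rho)^{-3}$. \qed

\subsection{The proof of Lemma \ref{lem:ker}}

Let $P_\sigma$ be the law of $X_\sigma$. For $\sigma\le\e$, \eqref{FK} gives
\begin{equation}\label{PP}
e^{-K}P_\sigma*n(\cdot,t)\le n(\cdot,t+\sigma)\le e^KP_\sigma*n(\cdot,t).
\end{equation}

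(i) {\bf The proof of \eqref{kerlow}.} The image of $\mu$ under $h_\e$ has the density
$$
\f{\kappa(\e^{-1}\log(1+|h|))}{\e(1+|h|)|h|^{N-1}}\ge j(h):=(1+|h|)^{-\f\al\e-N},
$$
and $\int j\le C$. So $X_\sigma$ is the sum of a compound Poisson variable with intensity $\f\sigma\e j$ and of an independent variable $Y$, which satisfies $\E|Y|^2\le C\e^2$ by \eqref{he}. Keeping only the event that the first variable has exactly one jump, we get $P_\sigma\ge c\f\sigma\e\,\E j(x-Y)\,dx$. By Jensen's inequality,
$$
\E j(x-Y)\ge j(x)\,\E e^{-(\al/\e+N)|Y|}\ge c\,j(x).
$$
Together with \eqref{PP}, this proves \eqref{kerlow}.

\medskip
(ii) {\bf The proof of \eqref{kerup}.} Write $P_\e=P^1*P^2$, where $P^1$ is the law of the part $\e Z$ of $X_\e$ that comes from $|z|\le1$. The L\'evy measure $\mu_\e$ of $Z$ is symmetric, is supported in $\{|y|\le2\}$, and has a bounded second moment. Its density is at least $c|y|^{-N-\al}$ on $\{|y|\le1\}$. Hence
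\begin{equation}\label{symbol}
\int(1-\cos\xi\cdot y)\,\mu_\e(dy)\ge c\min(|\xi|^2,|\xi|^\al).
\end{equation}
For $|b|=2\al$ it follows that
\begin{align*}
\big|\E e^{(b+i\xi)\cdot Z}\big|&=\exp\Big(\int(e^{b\cdot y}-1-b\cdot y)\,d\mu_\e-\int e^{b\cdot y}(1-\cos\xi\cdot y)\,d\mu_\e\Big)\\
&\le Ce^{-c\min(|\xi|^2,|\xi|^\al)}.
\end{align*}
By Fourier inversion, the density of $Z$ is at most $Ce^{-b\cdot y}$ for every such $b$, hence at most $Ce^{-2\al|y|}$. With $\chi(x)=e^{-2\al|x|/\e}$, this reads $P^1\le C\e^{-N}\chi\,dx$. Moreover $\chi*P^1\ge\chi\,\E e^{-2\al|Z|}\ge c\chi$. Therefore
$$
P_\e\le C\e^{-N}\chi*P^2\le C\e^{-N}\chi*P_\e .
$$
Using both inequalities in \eqref{PP}, we conclude that
$$
n(\cdot,t)\le C\e^{-N}\chi*P_\e*n(\cdot,t-\e)\le C\e^{-N}\chi*n(\cdot,t).
$$
\qed

\begin{thebibliography}{99}

\bibitem{BMP} G.~Barles, S.~Mirrahimi, and B.~Perthame. Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result. {\em Methods Appl. Anal.}, 16(3):321--340, 2009.

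\bibitem{BBRZ} M.~Bazhba, J.~Blanchet, C.-H. Rhee, and B.~Zwart. Sample path large deviations for L\'evy processes and random walks with Weibull increments. {\em Ann. Appl. Probab.}, 30, 2020.

\bibitem{BGHP} E.~Bouin, J.~Garnier, C.~Henderson, and F.~Patout. Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels. {\em SIAM J. Math. Anal.}, 50, 2018. arXiv:1705.10997.

\bibitem{BC} C.~Br\"andle and E.~Chasseigne. Large deviations estimates for some non-local equations. General bounds and applications. {\em Trans. Amer. Math. Soc.}, 365:3437--3476, 2013.

\bibitem{CL} V.~Calvez and K.-Y. Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. {\em Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1809.05317.

\bibitem{CD1} L.-P. Chaintron and S.~Daudin. Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton-Jacobi equations. arXiv:2502.09103, 2025.

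\bibitem{CD2} L.-P. Chaintron and S.~Daudin. Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations. arXiv:2506.13255, 2025.

\bibitem{CH} N.~Champagnat and B.~Henry. A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources. {\em Ann. Appl. Probab.}, 29, 2019. arXiv:1711.10732.

\bibitem{CG} M.~Cirant and A.~Goffi. Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case. Preprint, 2025.

\bibitem{DJMP} O.~Diekmann, P.-E. Jabin, S.~Mischler, and B.~Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. {\em Theor. Popul. Biol.}, 67(4):257--271, 2005.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. {\em Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GMR} C.~Guinet, S.~Mirrahimi, and J.-M. Roquejoffre. Concentration in selection-mutation models: error estimates and asymptotic expansions. arXiv:2511.12141, 2025.

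\bibitem{JMW} B.~Jourdain, S.~M\'el\'eard, and W.~Woyczynski. L\'evy flights in evolutionary ecology. {\em J. Math. Biol.}, 65:677--707, 2012.

\bibitem{LT} C.-T. Lin and E.~Tadmor. $L^1$-stability and error estimates for approximate Hamilton-Jacobi solutions. {\em Numer. Math.}, 87:701--735, 2001.

\bibitem{MM} S.~M\'el\'eard and S.~Mirrahimi. Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity. {\em Comm. Partial Differential Equations}, 40:957--993, 2015. Theorem numbers refer to the 2014 preprint.

\bibitem{Mi} S.~Mirrahimi. Singular limits for models of selection and mutations with heavy-tailed mutation distribution. {\em J. Math. Pures Appl.}, 134:179--203, 2020. arXiv:1807.10475.

\bibitem{MR} S.~Mirrahimi and J.-M. Roquejoffre. A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach. {\em J. Differential Equations}, 260, 2016. arXiv:1505.05994.

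\bibitem{PB} B.~Perthame and G.~Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. {\em Indiana Univ. Math. J.}, 57(7):3275--3301, 2008.

\end{thebibliography}

\end{document}
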